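\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\AAA}{\mathcal{A}}

\begin{document}

\title[Two fractional perimeters]{Heat content and sharp inequalities between two fractional perimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that intervals are the only subsets of the line minimizing the scale invariant ratio of two fractional perimeters, with a stability estimate of optimal order. This answers a question of Alberti, Cozzi, Massaccesi and Mirmina. The proof gives a sharp interpolation inequality, which also solves the problem in every dimension for the perimeters associated with cylindrical stable processes. For the isotropic perimeters, we show that balls are not extremal in the interpolation inequality in high dimensions. The isotropic ratio problem in dimensions $d\geq2$ is not settled here.
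\end{abstract}

\maketitle

\section{Introduction}

Let ${\bf B}=\{B_\tau\}_{\tau\ge0}$ be a one-dimensional Brownian motion with generator $d^2/dx^2$. For $m>0$, let $T_m$ be an independent exponential time of mean $m^{-2}$, so that $B_{T_m}-B_0$ has density $\frac m2e^{-m|z|}$. Throughout the paper, sets are measurable, have finite positive measure, and are identified when they differ by a null set. For $E\subset\R$ we put
\[
D_E(r)=|E\setminus(E+r)|=|E\setminus(E-r)|.
\]
The amount of heat which lies outside $E$ at time $T_m$ is
\begin{equation}\label{Hdef}
\HH_E(m)=\int_E\mathbb{P}^x(B_{T_m}\notin E)\,dx=\int_0^\infty me^{-mr}D_E(r)\,dr .
\end{equation}

For $0<\alpha<1$, the fractional perimeter of $E\subset\R^d$ is
\[
\PP_\alpha(E)=\int_E\int_{E^c}\frac{dy\,dx}{|x-y|^{d+\alpha}},
\]
and $\PP_1(E)$ will denote the classical perimeter. Up to a constant, $\PP_\alpha(E)$ is the rate at which the isotropic $\alpha$-stable process jumps out of $E$. When $d=1$, Tonelli's theorem gives the subordination formula
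\begin{equation}\label{sub}
\PP_\alpha(E)=2\int_0^\infty\frac{D_E(r)}{r^{1+\alpha}}\,dr=\frac{2}{\Gamma(1+\alpha)}\int_0^\infty\HH_E(m)\,m^{\alpha-1}\,dm .
\end{equation}
In particular, an interval of length $\ell$ has fractional perimeter $2\ell^{1-\alpha}/(\alpha(1-\alpha))$.

Let $E^*$ be a ball with $|E^*|=|E|$. The isoperimetric deficit and the Fraenkel asymmetry of $E$ are
\[
\delta_\alpha(E)=\frac{\PP_\alpha(E)}{\PP_\alpha(E^*)}-1,\qquad
\AAA(E)=\inf_{x}\frac{|E\,\triangle\,(x+E^*)|}{|E|}.
\]
The fractional isoperimetric inequality says that $\delta_\alpha(E)\geq0$. We refer to \cite{FS} for the equality cases and to \cite{FFMMM} for its quantitative form.

A. Di Castro, M. Novaga, B. Ruffini and E. Valdinoci \cite{DNRV} replaced the volume by a second perimeter. For $0<s<t<1$ they studied the scale invariant ratio
\[
\FF_{s,t}(E)=\frac{\PP_t(E)^{1/(d-t)}}{\PP_s(E)^{1/(d-s)}}
\]
and proved that it has minimizers when $d\geq2$. These are conjectured to be balls; see \cite{ACMM,DNRV,FLZ}. Symmetrization does not apply directly, since it lowers both the numerator and the denominator.

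The endpoint $t=1$ is a problem of Maz'ya. It was solved for $d=2$ in \cite{FI,LYYYZ}, for $d=3$ in \cite{FLZ}, and for all $d\ge2$ in \cite{FILYYYZ}. More precisely, \cite[Theorem 1.2]{FILYYYZ} shows that for $d\geq 2$ and $0<s<1$ there is $c_{d,s}<1$ such that
\begin{equation}\label{frank}
\delta_s(E)\le c_{d,s}\,\delta_1(E)
\end{equation}
for every set of finite perimeter.

For $t<1$, G. Alberti, G. Cozzi, A. Massaccesi and J. Mirmina \cite{ACMM} proved that the ball is a stable local minimizer when $d\geq2$. They observed that the problem remains meaningful for $d=1$, and asked whether the global inequality and its quantitative version could be reached in that case. Our main result answers this question.

\begin{thm}\label{T1}
Let $d=1$, $0<s<t<1$, and let $E\subset\R$ satisfy $\PP_t(E)<\infty$.
\begin{enumerate}
\item[$(i)$] We have
\begin{equation}\label{GN}
1+\delta_s(E)\le\big(1+\delta_t(E)\big)^{s/t},
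\end{equation}
with equality if and only if $E$ is an interval.
\item[$(ii)$] With $\theta=\dfrac{t-s}{t(1-s)(1-t)}$, we have
\begin{equation}\label{stab}
\frac{\FF_{s,t}(E)}{\FF_{s,t}(E^*)}\ge\big(1+\delta_t(E)\big)^\theta\ge\left(1+\frac t2\Big(\frac{\AAA(E)}4\Big)^{1-t}\right)^{\theta}.
\end{equation}
In particular, the minimizers of $\FF_{s,t}$ are exactly the intervals.
\item[$(iii)$] The exponent $s/t$ in \eqref{GN} and the exponent $\theta$ in the first inequality of \eqref{stab} are optimal. Moreover, no estimate $\FF_{s,t}(E)/\FF_{s,t}(E^*)\geq1+c\AAA(E)^\beta$ with $c>0$ and $\beta<1-t$ holds for all $E$.
\end{enumerate}
\end{thm}

In any dimension, \eqref{GN} is the assertion that balls are extremal in the interpolation inequality
\begin{equation}\label{interp}
\PP_s(E)\le C\,|E|^{1-s/t}\,\PP_t(E)^{s/t}.
\end{equation}
We refer to \cite{PS} for this inequality with $t=1$. On the line, the case $t=1$ follows from subadditivity and Jensen's inequality, because the classical perimeter counts the components of $E$. For $t<1$ the components interact, and these interactions have to be kept on both sides.

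We next turn to higher dimensions. For $E\subset\R^d$ and $x\in\R^d$, let $E_{x,i}\subset\R$ be the section of $E$ by the line through $x$ parallel to the $i$-th axis. The perimeter associated with the cylindrical $\alpha$-stable process, whose coordinates are independent, is
\[
\PP^{\rm cyl}_\alpha(E)=\sum_{i=1}^d\int_{\{x_i=0\}}\PP_\alpha(E_{x,i})\,dx .
\]

\begin{thm}\label{T2}
Let $d\geq1$, $0<s<t<1$ and $Q=(0,1)^d$. If $\PP^{\rm cyl}_t(E)<\infty$, then
\[
\left(\frac{\PP^{\rm cyl}_s(E)}{\PP^{\rm cyl}_s(Q)}\right)^{\frac1{d-s}}\le\left(\frac{\PP^{\rm cyl}_t(E)}{\PP^{\rm cyl}_t(Q)}\right)^{\frac1{d-t}},
\]
with equality if and only if $E$ is a cube with sides parallel to the axes.
\end{thm}

It is natural to hope that \eqref{GN} also holds for the isotropic perimeter in every dimension, since this would prove the conjecture. Our last theorem shows that it does not. We write $B_\rho$ for the ball of radius $\rho$ about the origin.

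\begin{thm}\label{T3}
Let $0<s<t\le1$.
\begin{enumerate}
\item[$(i)$] For all sufficiently large $d$, a shell $B_1\setminus B_\rho\subset\R^d$ violates \eqref{GN}. Thus balls are not extremal in \eqref{interp}.
\item[$(ii)$] The best constant in \eqref{frank} tends to $1$ as $d\to\infty$.
\end{enumerate}
\end{thm}

We emphasize that these results fall short of the following statement, which we neither prove nor disprove.

\medskip
\noindent{\bf Conjecture} (\cite{ACMM,DNRV}). {\it For $d\geq2$ and $0<s<t<1$, the minimizers of $\FF_{s,t}$ are the balls.}
\medskip

Several of our tools are standard. The decomposition of a power kernel into exponentials is familiar from the study of one-dimensional systems with competing interactions \cite{GLL}. The subadditivity of $D_E$, which underlies \eqref{three} below, was used to compare nonlocal perimeters at different scales in \cite{EO}. The sign change argument in \S\ref{S3} is classical \cite{KN}. The new ingredient is the sharp differential inequality of Proposition \ref{main}.

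The paper is arranged as follows. We prove that proposition in \S\ref{S2} and deduce Theorem \ref{T1} in \S\ref{S3}. Theorem \ref{T2} is obtained by slicing in \S\ref{S4}, and the shells are treated in \S\ref{S5}.

\section{a differential inequality for the heat content}\label{S2}

For $S\geq0$ we set
\[
h(S)=\int_0^1e^{-\tau S}\,d\tau=\frac{1-e^{-S}}{S},\qquad k(S)=-h'(S)=\int_0^1\tau e^{-\tau S}\,d\tau .
\]
The function $h$ decreases strictly from $1$ to $0$ and satisfies
\begin{equation}\label{hk}
h(S)-S\,k(S)=e^{-S}.
\end{equation}

\begin{lem}\label{elem}
\hspace*{20mm}
\begin{enumerate}
\item[$(i)$] Let $\lambda>0$ and $\kappa=e^{-\lambda}/k(\lambda)$. Then $0<\kappa<2$, and for all $S\geq0$,
\[
e^{-S}-\kappa h(S)\ge e^{-\lambda}-\kappa h(\lambda).
\]
\item[$(ii)$] For all $S\geq0$, we have $k(S)\,e^{S/2}\ge\pi/8$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $e^Sk(S)=\int_0^1\tau e^{(1-\tau)S}d\tau$ is strictly increasing and equals $1/2$ at $S=0$. Hence $0<\kappa<2$. The derivative of $e^{-S}-\kappa h(S)$ is $e^{-S}(\kappa e^Sk(S)-1)$, which is negative for $S<\lambda$ and positive for $S>\lambda$. This proves $(i)$.

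For $(ii)$, we substitute $\sigma=\frac12-\tau$ and apply the arithmetic-geometric mean inequality:
\[
k(S)e^{S/2}=\int_0^{1/2}\Big[\big(\tfrac12-\sigma\big)e^{\sigma S}+\big(\tfrac12+\sigma\big)e^{-\sigma S}\Big]d\sigma\ge2\int_0^{1/2}\sqrt{\tfrac14-\sigma^2}\,d\sigma=\frac\pi8 .\qedhere
\]
\end{proof}

Let $E\subset\R$. The function $D_E$ is continuous, lies between $0$ and $|E|$, vanishes at $0$, and tends to $|E|$ at infinity. Thus $\HH_E$ is smooth and $0<\HH_E<|E|$. We may therefore define a smooth function $\lambda_E:(0,\infty)\to(0,\infty)$ by
\begin{equation}\label{lam}
\HH_E(m)=|E|\,h\big(m\lambda_E(m)\big).
\end{equation}
If $E$ is an interval, then $D_E(r)=\min\{r,|E|\}$ and $\lambda_E\equiv|E|$. In general, one may think of $\lambda_E(m)$ as the apparent length of the components of $E$ at resolution $1/m$.

\begin{prop}\label{main}
If $E\subset\R$ is not an interval, then $\lambda_E'(m)<0$ for every $m>0$.
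\end{prop}

\begin{proof}
Since $\lambda_{cE}(m)=c\lambda_E(cm)$, it suffices to take $m=1$. We write $V=|E|$, $\lambda=\lambda_E(1)$ and $f=\mathbf 1_E$.

\medskip
{\bf Step 1: a formula for the derivative.} Define the one-sided averages
\[
a(x)=\int_0^\infty f(x-r)e^{-r}dr,\qquad b(x)=\int_0^\infty f(x+r)e^{-r}dr .
\]
They are integrable and Lipschitz, tend to zero at $\pm\infty$, and take values in $[0,1-e^{-V}]$. Almost everywhere,
\begin{equation}\label{ode}
a'=f-a,\qquad b'=b-f.
\end{equation}
By \eqref{Hdef} and \eqref{lam},
\begin{equation}\label{mean}
\int_E(1-a)\,dx=\int_E(1-b)\,dx=Vh(\lambda).
\end{equation}
For $r,r'>0$, expanding the product gives
\begin{equation}\label{three}
\int_\R\big(f(x)-f(x-r)\big)\big(f(x)-f(x+r')\big)dx=D_E(r)+D_E(r')-D_E(r+r').
\end{equation}
We integrate this against $e^{-r-r'}dr\,dr'$ and obtain
\[
\Pi:=\int_\R(f-a)(f-b)\,dx=\int_0^\infty(2-r)e^{-r}D_E(r)\,dr=\frac{d}{dm}\big(m\HH_E(m)\big)\Big|_{m=1}.
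\]
By \eqref{lam} and \eqref{hk}, the last derivative equals $Ve^{-\lambda}-Vk(\lambda)\lambda_E'(1)$. The proposition will therefore follow from the inequality
\begin{equation}\label{key}
\Pi\ge Ve^{-\lambda}+\frac12\int_{E^c}ab\,dx .
\end{equation}
Indeed, if $E$ is not an interval, then $E^c$ contains a set of positive measure whose points have a positive amount of $E$ on each side. At such points $ab>0$.

\medskip
{\bf Step 2: an auxiliary function.} Write
\[
p=1-a=e^{-\xi},\qquad q=1-b=e^{-\eta},\qquad S=\xi+\eta,
\]
and set
\[
\Psi=(\xi-\eta)\,h(\xi+\eta)+e^{-\xi}-e^{-\eta}.
\]
As a function of $x$, $\Psi$ is Lipschitz and tends to zero at $\pm\infty$. Let $\kappa$ be as in Lemma \ref{elem}$(i)$. We estimate $(f-a)(f-b)-\frac\kappa2\Psi'$ separately on $E$ and on $E^c$.

\medskip
{\bf Case $x\in E$.} By \eqref{ode}, $\xi'=1$ and $\eta'=-1$. Hence $\Psi'=2h(S)-p-q$. Since $(f-a)(f-b)=pq=e^{-S}$, Lemma \ref{elem}$(i)$ yields
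\begin{equation}\label{in}
(f-a)(f-b)-\frac\kappa2\Psi'\ge e^{-\lambda}-\kappa h(\lambda)+\frac\kappa2(p+q).
\end{equation}

{\bf Case $x\notin E$.} Now $\xi'=-a/p$ and $\eta'=b/q$. By \eqref{hk} we have $h(S)=pq+Sk(S)$, so that
\[
\frac{\partial\Psi}{\partial\xi}=2\eta\,k(S)-pb,\qquad\frac{\partial\Psi}{\partial\eta}=qa-2\xi\,k(S).
\]
It follows that
\[
\Psi'=2ab-2k(S)\Big(\frac{a\eta}{p}+\frac{b\xi}{q}\Big).
\]
We have $\xi\ge a$, $\eta\ge b$ and $p^{-1}+q^{-1}\ge2e^{S/2}$. Together with Lemma \ref{elem}$(ii)$, these give
\[
\Psi'\le2ab\big(1-2k(S)e^{S/2}\big)\le\Big(2-\frac\pi2\Big)ab\le\frac{ab}2 .
\]
Since $0<\kappa<2$ and $(f-a)(f-b)=ab$, we conclude that
\begin{equation}\label{out}
(f-a)(f-b)-\frac\kappa2\Psi'\ge\frac{ab}2 .
\end{equation}

{\bf Step 3: conclusion.} We integrate \eqref{in} and \eqref{out} over $[-R,R]$ and let $R\to\infty$. The contribution of $\Psi'$ vanishes in the limit. By \eqref{mean}, the right hand side of \eqref{in} integrates to $Ve^{-\lambda}$. This proves \eqref{key}.
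\end{proof}

\section{proof of theorem \ref{T1}}\label{S3}

For $E\subset\R$ with $\PP_\alpha(E)<\infty$, we define a length $\ell_\alpha(E)>0$ by
\begin{equation}\label{ell}
\PP_\alpha(E)=\frac{2|E|}{\alpha(1-\alpha)}\,\ell_\alpha(E)^{-\alpha}.
\end{equation}
Equivalently, $1+\delta_\alpha(E)=(|E|/\ell_\alpha(E))^\alpha$. Thus \eqref{GN} says that $\ell_t(E)\le\ell_s(E)$. Note that $\PP_t(E)<\infty$ implies $\PP_s(E)<\infty$, by the first equality in \eqref{sub}.

\medskip
{\bf Proof of part $(i)$.} Intervals give equality, so we assume that $E$ is not an interval. Let $\ell=\ell_s(E)$ and
\[
W(m)=\HH_E(m)-|E|\,h(m\ell).
\]
Applying \eqref{sub} to $E$ and to an interval of length $\ell$, we find that
\begin{equation}\label{W}
\frac2{\Gamma(1+\alpha)}\int_0^\infty W(m)\,m^{\alpha-1}dm=\frac{2|E|}{\alpha(1-\alpha)}\big(\ell_\alpha(E)^{-\alpha}-\ell^{-\alpha}\big)
\end{equation}
for $\alpha\in\{s,t\}$. By \eqref{lam}, $W(m)$ has the sign of $\ell-\lambda_E(m)$, which is strictly increasing by Proposition \ref{main}. The integral in \eqref{W} vanishes for $\alpha=s$. Hence there is $m_0>0$ such that $W<0$ on $(0,m_0)$ and $W>0$ on $(m_0,\infty)$. Consequently,
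\[
\int_0^\infty W(m)\,m^{t-1}dm=\int_0^\infty W(m)\big(m^{t-s}-m_0^{t-s}\big)m^{s-1}dm>0 .
\]
By \eqref{W}, this means that $\ell_t(E)<\ell_s(E)$. \qed

\medskip
For part $(ii)$ we need a quantitative isoperimetric inequality on the line. We include its short proof.

\begin{lem}\label{quant}
For $E\subset\R$ and $0<t<1$, we have $\delta_t(E)\ge\frac t2\big(\AAA(E)/4\big)^{1-t}$. In particular, $\ell_t(E)\le|E|$, with equality only for intervals.
\end{lem}

\begin{proof}
We may assume that $|E|=1$ and $\AAA(E)>0$. Let $X:(0,1)\to\R$ be the increasing map which pushes Lebesgue measure on $(0,1)$ to Lebesgue measure on $E$. Then $\gamma(v)=X(v)-v$ is nondecreasing. For an integrable kernel $K$,
\[
\int_E\int_{E^c}K(x-y)\,dy\,dx=\|K\|_1-\int_0^1\!\!\int_0^1K\big(X(v)-X(v')\big)\,dv\,dv'.
\]
We apply this to $E$ and to $E^*$ with $K(z)=\min\{j,|z|^{-1-t}\}$, subtract, and let $j\to\infty$. Fatou's lemma gives
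\begin{equation}\label{def}
\PP_t(E)-\PP_t(E^*)\ge2\int_0^1\!\!\int_0^{1-r}\Big[r^{-1-t}-\big(r+\gamma(v+r)-\gamma(v)\big)^{-1-t}\Big]dv\,dr .
\end{equation}

Fix $0<\varepsilon<\AAA(E)/4$, so that $\varepsilon<1/2$. We claim that
\[
\gamma(1-\varepsilon)-\gamma(\varepsilon)>\varepsilon .
\]
Otherwise $X([\varepsilon,1-\varepsilon])$ lies in an interval of length one. That interval contains a part of $E$ of measure at least $1-2\varepsilon$, which forces $\AAA(E)\le4\varepsilon$.

Let $0<r<\varepsilon$. By concavity in $\Delta$,
\[
r^{-1-t}-(r+\Delta)^{-1-t}\ge\tfrac12r^{-2-t}\min\{\Delta,r\},\qquad\Delta\geq0 .
\]
For $u\in(0,r)$, the points $u,u+r,u+2r,\dots$ lying in $(0,1)$ start below $\varepsilon$ and end above $1-\varepsilon$. The increments of $\gamma$ along them add up to more than $r$, and therefore their truncations at $r$ add up to at least $r$. Integrating over $u$, we obtain
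\[
\int_0^{1-r}\min\{\gamma(v+r)-\gamma(v),\,r\}\,dv\ge r^2 .
\]
Thus the right hand side of \eqref{def} is at least $\varepsilon^{1-t}/(1-t)$. We divide by $\PP_t(E^*)=2/(t(1-t))$ and let $\varepsilon\uparrow\AAA(E)/4$.
\end{proof}

{\bf Proof of part $(ii)$.} By part $(i)$,
\begin{equation}\label{ratio}
\frac{\FF_{s,t}(E)}{\FF_{s,t}(E^*)}=\frac{(1+\delta_t(E))^{1/(1-t)}}{(1+\delta_s(E))^{1/(1-s)}}\ge\big(1+\delta_t(E)\big)^{\frac1{1-t}-\frac{s}{t(1-s)}} .
\end{equation}
The last exponent equals $\theta$, and Lemma \ref{quant} completes the proof. \qed

\medskip
{\bf Proof of part $(iii)$.} Let $E$ consist of two unit intervals whose distance tends to infinity. Then $1+\delta_\alpha(E)\to2^\alpha$ for every $\alpha\in(0,1)$. Hence \eqref{GN} and the first inequality of \eqref{stab} become equalities in the limit, while $\delta_t(E)$ stays away from zero. This shows that $s/t$ and $\theta$ are optimal.

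Next, let $E=(-1,1)\setminus[-\varepsilon,\varepsilon]$ with $\varepsilon<1/3$. An interval either contains the gap or misses one of the two components, so $\AAA(E)\ge\varepsilon$. On the other hand,
\[
\PP_t(E)\le\PP_t((-1,1))+\PP_t((-\varepsilon,\varepsilon)),
\]
which gives $\delta_t(E)=O(\varepsilon^{1-t})$. Since $\delta_s(E)\geq0$, the equality in \eqref{ratio} shows that
\[
\FF_{s,t}(E)/\FF_{s,t}(E^*)\le1+O(\varepsilon^{1-t}).\eqno\qed
\]

\section{proof of theorem \ref{T2}}\label{S4}

By scaling, we may assume that $|E|=1$. For almost every $x\in E$, the sections $E_{x,i}$ have finite positive length $L_i(x)$ and finite $t$-perimeter. By \eqref{ell} and Fubini's theorem,
\[
N_\alpha:=\frac{\PP^{\rm cyl}_\alpha(E)}{\PP^{\rm cyl}_\alpha(Q)}=\frac1d\sum_{i=1}^d\int_E\ell_\alpha(E_{x,i})^{-\alpha}dx .
\]
Since $\ell_t\le\ell_s$ by Theorem \ref{T1}$(i)$, Jensen's inequality gives
\begin{equation}\label{N}
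N_s\le N_t^{s/t}.
\end{equation}

We now show that $N_t\geq1$, using the argument behind the entropy form of the Loomis--Whitney inequality. Set
\[
g_i(x_1,\dots,x_i)=\int\mathbf 1_E\,dx_{i+1}\cdots dx_d,
\]
so that $g_0=1$ and $g_d=\mathbf 1_E$. For almost every $x\in E$ these functions are finite and positive, and we put $Y_i=L_i\,g_i/g_{i-1}$. Neither $L_i$ nor $g_{i-1}$ depends on $x_i$, and $\int g_i\,dx_i=g_{i-1}$. Integrating first in $x_i$, we obtain $\int_EY_i\,dx\le1$. Moreover, $\prod_iY_i=\prod_iL_i$ on $E$. Therefore
\begin{equation}\label{LW}
\int_E\Big(\prod_iL_i\Big)^{1/d}dx\le\frac1d\sum_i\int_EY_i\,dx\le1 .
\end{equation}
Lemma \ref{quant}, the arithmetic-geometric mean inequality and Jensen's inequality now give
\begin{equation}\label{chain}
N_t\ge\frac1d\sum_i\int_EL_i^{-t}dx\ge\int_E\Big(\prod_iL_i\Big)^{-t/d}dx\ge\left(\int_E\Big(\prod_iL_i\Big)^{1/d}dx\right)^{-t}\ge1 .
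\end{equation}
Since $\frac{s}{t(d-s)}<\frac1{d-t}$, it follows from \eqref{N} and \eqref{chain} that $N_s^{1/(d-s)}\le N_t^{1/(d-t)}$. Cubes give equality.

Conversely, equality forces $N_t=1$, so that equality holds throughout \eqref{LW} and \eqref{chain}. Then almost all the sections $E_{x,i}$, $x\in E$, are intervals, and $L_i=Y_i=1$ almost everywhere on $E$. In particular $g_1=1$ almost everywhere on $A_1=\{g_1>0\}$, whence $|A_1|=1$. Almost every section $E_{x,1}$ is an interval of length one contained in $A_1$. Hence $A_1$ is an interval of length one.

The same argument applies after permuting the coordinates. Thus $E$ is contained in a product of unit intervals, and it coincides with this product because $|E|=1$. \qed

\section{proof of theorem \ref{T3}}\label{S5}

Fix $\rho\in(0,1)$ and let $E_d=B_1\setminus B_\rho\subset\R^d$. We claim that for every $0<\alpha\le1$,
\begin{equation}\label{shell}
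\delta_\alpha(E_d)=\rho^d\big(1+\rho^{-\alpha}+o(1)\big),\qquad d\to\infty .
\end{equation}
Since $\PP_\alpha(E_d^*)=\PP_\alpha(B_1)(1-\rho^d)^{1-\alpha/d}$, it is enough to show that
\begin{equation}\label{shell2}
\frac{\PP_\alpha(E_d)}{\PP_\alpha(B_1)}=1+\rho^{d-\alpha}+o(\rho^d).
\end{equation}

{\bf Case $\alpha=1$.} Here \eqref{shell2} holds with no error term.

\medskip
{\bf Case $0<\alpha<1$.} Let $\omega=|B_1|$. We have
\[
\PP_\alpha(E_d)=\PP_\alpha(B_1)+\PP_\alpha(B_\rho)-2I,
\]
where
\[
0\le I=\int_{B_\rho}\int_{B_1^c}\frac{dy\,dx}{|x-y|^{d+\alpha}}\le\frac{d\omega^2}{\alpha}\,\rho^d(1-\rho)^{-\alpha}.
\]
To bound $\PP_\alpha(B_1)$ from below, let $X$ be uniform in $B_1$ and let $\Theta$ be an independent uniform unit vector. Let $L$ be the distance from $X$ to the sphere in the direction $\Theta$. In polar coordinates,
\[
\PP_\alpha(B_1)=\frac{d\omega^2}{\alpha}\,\mathbb E\big[L^{-\alpha}\big].
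\]
The chord through $X$ in the direction $\Theta$ has half-length $A$, where
\[
A^2=1-|X|^2+(X\cdot\Theta)^2,\qquad \mathbb E[A^2]=\frac{3}{d+2}.
\]
Given the oriented chord, $L$ is uniform on $(0,2A)$. Thus $\mathbb E[L^2]=4/(d+2)$, and Jensen's inequality gives $\mathbb E[L^{-\alpha}]\ge((d+2)/4)^{\alpha/2}$. It follows that
\[
\frac{I}{\PP_\alpha(B_1)}\le\rho^d\left(\frac{2}{(1-\rho)\sqrt{d+2}}\right)^\alpha=o(\rho^d),
\]
which proves \eqref{shell2}.

\medskip
By \eqref{shell}, as $d\to\infty$, both
\[
\frac{\delta_s(E_d)}{\delta_t(E_d)}\qquad\text{and}\qquad\frac{\ln(1+\delta_s(E_d))}{\ln(1+\delta_t(E_d))}
\]
converge to $(1+\rho^{-s})/(1+\rho^{-t})$. This limit tends to $1$ as $\rho\uparrow1$. Choosing $\rho$ so that it exceeds $s/t$ proves part $(i)$. Taking $t=1$ shows that the best constant in \eqref{frank} has lower limit at least $1$. That constant is smaller than $1$ by \cite[Theorem 1.2]{FILYYYZ}, and part $(ii)$ follows. \qed

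\begin{thebibliography}{99}

\bibitem{ACMM} G. Alberti, G. Cozzi, A. Massaccesi and J. Mirmina, \emph{Stability of the ball in isoperimetric inequalities between two fractional perimeters}, arXiv:2605.07543.

\bibitem{DNRV} A. Di Castro, M. Novaga, B. Ruffini and E. Valdinoci, \emph{Nonlocal quantitative isoperimetric inequalities}, Calc. Var. Partial Differential Equations {\bf 54} (2015), 2421--2464.

\bibitem{EO} S. Esedo\u{g}lu and F. Otto, \emph{Threshold dynamics for networks with arbitrary surface tensions}, Comm. Pure Appl. Math. {\bf 68} (2015), 808--864.

\bibitem{FLZ} S. Fan, G.-D. Li and J. Zhang, \emph{Balls maximize fractional perimeter at fixed perimeter in $\R^3$}, arXiv:2612.14454.

\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot and M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. {\bf 336} (2015), 441--507.

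\bibitem{FI} R. L. Frank and P. Ivanisvili, \emph{Sharp comparison between the perimeter and its fractional analogue in two dimensions}, arXiv:2609.14513.

\bibitem{FILYYYZ} R. L. Frank, P. Ivanisvili, X. Lin, D. Yang, S. Yang, W. Yuan and Y. Zhang, \emph{A sharp fractional perimeter inequality and a comparison of isoperimetric deficits}, arXiv:2612.22544.

\bibitem{FS} R. L. Frank and R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. {\bf 255} (2008), 3407--3430.

\bibitem{GLL} A. Giuliani, J. L. Lebowitz and E. H. Lieb, \emph{Ising models with long-range antiferromagnetic and short-range ferromagnetic interactions}, Phys. Rev. B {\bf 74} (2006), 064420.

\bibitem{KN} S. Karlin and A. Novikoff, \emph{Generalized convex inequalities}, Pacific J. Math. {\bf 13} (1963), 1251--1279.

\bibitem{LYYYZ} X. Lin, D. Yang, S. Yang, W. Yuan and Y. Zhang, \emph{A sharp planar fractional isoperimetric inequality}, arXiv:2609.19052.

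\bibitem{PS} A. C. Ponce and D. Spector, \emph{A note on the fractional perimeter and interpolation}, C. R. Math. Acad. Sci. Paris {\bf 355} (2017), 960--965.

\end{thebibliography}

\end{document}
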